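\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\TC}{TC}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\k{{\mathbf k}}
\def\cS{{\mathcal S}}
\def\cK{{\mathcal K}}
\def\wt{\widetilde}
\def\wh{\widehat}
\newcommand{\up}[1]{{}^*{#1}}

\begin{document}

\title{On geometric dimension of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric dimension $\gd(\phi)$ of a group homomorphism $\phi:G\to H$ is the least $n$ for which the induced map $BG\to BH$ compresses into the $n$-skeleton. It is bounded below by the cohomological dimension $\cd(\phi)$. We prove two results.
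\begin{thm*}
If $H$ is torsion free and $\cd(\phi)=1$, then $\gd(\phi)\le 3$.
\end{thm*}
\begin{thm*}
The values of $(\cd(\phi),\gd(\phi))$ on homomorphisms of geometrically finite groups are exactly $(0,0)$, $(1,1)$, $(1,2)$, $(1,3)$, and all $(m,n)$ with $2\le m\le n$.
\end{thm*}
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems say that the cohomology of a discrete group controls the dimension of its classifying space. By the Stallings--Swan theorem \cite{St},\cite{Sw}, a group with $\cd(G)=1$ is free. By the Eilenberg--Ganea theorem \cite{EG}, a group with $\cd(G)=n\ge3$ has an $n$-dimensional classifying space.

Both dimensions make sense for a homomorphism $\phi:G\to H$. Following Grant \cite{Gr}, $\cd(\phi)$ is the supremum of those $k$ for which $\phi^*:H^k(H,A)\to H^k(G,A)$ is nonzero for some $H$-module $A$. Following De Saha and Dranishnikov \cite{DD}, $\gd(\phi)$ is the least $n$ such that the induced map $BG\to BH$ is homotopic to a map into $BH^{(n)}$. It coincides with the Lusternik--Schnirelmann category $\cat(\phi)$. Clearly $\cd(\phi)\le\gd(\phi)$.

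Equality holds for monomorphisms \cite{Sc} and for homomorphisms of finitely generated torsion free nilpotent groups \cite{DK}, but not in general. Goodwillie found an epimorphism of an infinitely generated group with $\cd(\phi)=1$ and $\gd(\phi)=2$ (see \cite{Gr},\cite{DK}). Kuanyshov \cite{K2} showed that $\Z/p^4\to\Z/p^2$ has $\cd(\phi)=2$ and $\gd(\phi)=\infty$. A group is called geometrically finite if it has a finite classifying complex. For such groups, Dranishnikov and Kuanyshov \cite{DK} gave an example with $\cd(\phi)<\gd(\phi)=3$, and examples with $\cd(\phi)<\gd(\phi)=n$ for all $n\ge3$ appear in \cite{DD}. These results establish a gap of one, and \cite[Question 6.12]{K1} asks what the gap can be for geometrically finite groups.

We answer this question completely. First, a form of the Stallings--Swan theorem does hold for homomorphisms.

\begin{thm}\label{A}
Let $\phi:G\to H$ be a homomorphism of an arbitrary group to a torsion free group. If $\cd(\phi)\le1$, then $\gd(\phi)\le3$.
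\end{thm}

The constant cannot be lowered to the value in Goodwillie's example.

\begin{thm}\label{B}
There is an epimorphism of geometrically finite groups with $\cd(\phi)=1$ and $\gd(\phi)=3$.
\end{thm}

From cohomological dimension two on, there is no bound at all.

\begin{thm}\label{C}
Let $H$ have a finite $n$-dimensional classifying complex and let $H^n(H,\Z)\ne0$; for example, let $H=\Z^n$. Then for every $m$ with $2\le m\le n$ there is an epimorphism $\phi:G\to H$ of a geometrically finite group with $\cd(\phi)=m$ and $\gd(\phi)=n$.
\end{thm}

Together these give the classification.

\begin{thm}\label{D}
A homomorphism of geometrically finite groups with $\cd(\phi)=m$ and $\gd(\phi)=n$ exists if and only if
$$m=n=0,\qquad\text{or}\qquad m=1\le n\le3,\qquad\text{or}\qquad 2\le m\le n.$$
\end{thm}

Theorem~\ref{A} involves infinitely many obstructions. We avoid them by a fixed point argument, related to a lemma of Kraus, Escard\'o, Coquand and Altenkirch \cite{KECA}, and by an equivariant splitting of the double suspension of an infinite torus. Theorem~\ref{B} uses a variant of Goodwillie's extension over a product of Higman groups, and a $2$-primary obstruction coming from Whitehead's quadratic functor. Theorem~\ref{C} is detected by a map to a sphere, as in \cite{DK}, and rests on Miller's proof of the Sullivan conjecture. This use of Miller's theorem goes back to Dydak and Walsh \cite{DW}, who constructed infinite dimensional compacta of cohomological dimension two, following Dranishnikov's solution of the Alexandroff problem \cite{Dr}.

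\section{Preliminaries}

\subsection{Dimensions of a map}
We fix a CW complex $BH$. Let $E^k$ denote the $k$-skeleton of its universal cover $EH$, and let $C_*$ be the cellular chain complex of $EH$. For $k\ge1$ we put
$$M_k=\ker(\partial:C_k\to C_{k-1})=H_k(E^k).$$
As an abelian group, $M_k$ is a direct summand of $C_k$. The complex $E^k$ is homotopy equivalent to a wedge of $k$-spheres.

The group $H$ acts diagonally on products and tensor products, and by conjugation on $\Hom$ groups and mapping spaces. A {\em lattice} is an $H$-module which is free as an abelian group. The tensor product of a free $\Z H$-module and a lattice is a free $\Z H$-module.

The definitions of $\cd$ and $\gd$ apply to any map $u:X\to BH$ of a connected CW complex. We denote by $\wt X$ the pull-back of $EH$ to $X$. It is a free $H$-complex, and any two $H$-maps $\wt X\to EH$ are equivariantly homotopic. Hence $\gd(u)\le k$ if and only if there is an $H$-map $\wt X\to E^k$. By dimension shifting, $\cd(u)\le k$ as soon as $u^*$ vanishes in degree $k+1$ for all $H$-modules.

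Replacing $H$ by $\phi(G)$ changes neither $\cd(\phi)$ nor $\gd(\phi)$ \cite[Theorems 3.2 and 3.3]{DK}.

\subsection{Cohomological dimension one}
We use the following case of the chain level characterization of $\cd(\phi)$.

\begin{thm}[{\cite[Theorem 3.3]{DD}}]\label{chain}
Let $\phi:G\to H$ be an epimorphism with $\cd(\phi)\le1$, and let $T=\wt{BG}$. Then there is an augmentation preserving $H$-equivariant chain map $f:C_*(T)\to C_*(E^1)$.
\end{thm}

In \cite{DD} the map is defined on $C_*(EG)$. It descends to $T=EG/\ker\phi$ because it is $G$-equivariant.

\begin{prop}\label{meta}
If $H=F/R$ with $F$ free, then the projection $F/[R,R]\to H$ has cohomological dimension at most one.
\end{prop}
\begin{proof}
A class in $H^2(H,A)$ defines an extension of $H$ by $A$. The projection $F\to H$ lifts to this extension. The lift takes $R$ to $A$, so it kills $[R,R]$. Thus the extension splits over $F/[R,R]$.
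\end{proof}

\subsection{Reduction to finite complexes}
By the finite version of the Kan--Thurston theorem \cite{Ma},\cite{Le}, every finite connected complex $X$ admits a map $t:BG\to X$ from a finite aspherical complex such that $t$ is surjective on $\pi_1$ and induces isomorphisms in (co)homology for all local coefficients on $X$.

\begin{prop}\label{KT}
For any $u:X\to BH$ we have $\cd(ut)=\cd(u)$. For $k\ge2$ we have $\gd(ut)\le k$ if and only if $\gd(u)\le k$.
\end{prop}
\begin{proof}
The first statement and the inequality $\gd(ut)\le\gd(u)$ are clear. The homotopy fiber $E^k$ of $BH^{(k)}\to BH$ is simply connected. Regard $t$ as an inclusion. The obstructions to extending a lift of $ut$ to a lift of $u$ lie in the groups $H^{j+1}(X,BG;\pi_j(E^k))$, which are zero.
\end{proof}

\section{A characterization of geometric dimension}

\begin{prop}\label{fix}
Let $u:X\to BH$ and $k\ge1$. Then $\gd(u)\le k$ if and only if there is an $H$-map $\psi:\wt X\times E^k\to E^k$ such that $\psi(x,-):E^k\to E^k$ is null-homotopic for every $x\in\wt X$.
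\end{prop}
\begin{proof}
An $H$-map $g:\wt X\to E^k$ gives $\psi(x,y)=g(x)$. Conversely, given $\psi$, consider the $H$-space
$$W=\{(x,y,\omega)\mid x\in\wt X,\ y\in E^k,\ \omega\text{ is a path in $E^k$ from $y$ to $\psi(x,y)$}\}.$$
The projection $W\to\wt X\times E^k$ is a pull-back of the path fibration over $E^k\times E^k$. So $W\to\wt X$ is a fibration. The homotopy type of its fiber over $x$ depends only on the homotopy class of $\psi(x,-)$. For a constant map this fiber is a based path space, which is contractible. Since $\wt X$ is a free $H$-complex, an equivariant section $\wt X\to W$ can be constructed cell by cell. Its second coordinate is an $H$-map $\wt X\to E^k$.
\end{proof}

The null-homotopies are not required to depend continuously on $x$. Since $E^k$ is a wedge of spheres up to homotopy, for $k\ge2$ the condition on $\psi$ can be checked in homology.

\section{The Stallings--Swan theorem for homomorphisms}

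In this section $H$ is torsion free.

\subsection{Suspended tori}
For free abelian groups $P$ and $Q$, let $K(P)=K(P,1)$. For $j=2,3$, let $S^j(Q)$ be a wedge of $j$-spheres with $H_j=Q$. Homotopy classes of maps $K(P)\to K(P')$ and $S^j(Q)\to S^j(Q')$ correspond to homomorphisms $P\to P'$ and $Q\to Q'$. We define $\cS(P,Q)$ to be the image of the suspension homomorphism
$$[\Sigma K(P),S^2(Q)]\longrightarrow[\Sigma^2K(P),S^3(Q)].$$
This is an abelian group, contravariant in $P$ and covariant in $Q$. Composition with a suspension on the right distributes over addition. Hence $\cS(P,-)$ is an additive functor.

Passing to $H_3$ gives a natural homomorphism $\cS(P,Q)\to\Hom(P,Q)$. Let $\cK(P,Q)$ be its kernel. Then $\cK(P,-)$ is additive as well. Short exact sequences of free abelian groups split, so both functors take them to short exact sequences. If $P$ and $Q$ are lattices, all these groups are $H$-modules.

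\begin{lem}\label{coind}
The homomorphism $\cS(P,Q)\to\Hom(P,Q)$ is surjective. If $P$ is a free $\Z H$-module and $Q$ is a lattice, then $H^1(H,\cK(P,Q))=0$.
\end{lem}
\begin{proof}
Let $\Omega$ be a $\Z$-basis of $P$. We take for $K(P)$ the union of the tori $K(\Z^J)$ over finite $J\subset\Omega$. The suspension of a torus is a wedge of spheres up to homotopy. So for every finite $J\neq\emptyset$ we can choose a map $S^{|J|+1}\to\Sigma K(\Z^J)$ which represents the top homology class. These maps define a homotopy equivalence
$$\bigvee_J S^{|J|+1}\to\Sigma K(P),$$
which restricts to an equivalence for each finite subtorus. Thus a class in $[\Sigma^2K(P),S^3(Q)]$ is an arbitrary family of elements of the groups $\pi_{|J|+2}(S^3(Q))$. It lies in $\cS(P,Q)$ exactly when all these elements are suspensions. This proves surjectivity and shows that
$$\cS(P,Q)=\varprojlim_J\cS(\Z^J,Q).$$

Let $\cS_J\subset\cS(\Z^J,Q)$ consist of the classes which restrict to zero for all proper subsets of $J$. The endomorphisms of $\Z^J$ that kill one coordinate induce commuting idempotents on $\cS(\Z^J,Q)$. They give canonical decompositions $\cS(\Z^J,Q)=\bigoplus_{\emptyset\ne J'\subset J}\cS_{J'}$, compatible with restrictions. For $|J|=1$ we have $\cS_J=Q$. Therefore, canonically,
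$$\cK(P,Q)=\prod_{|J|\ge2}\cS_J.$$

If $P$ is a free $\Z H$-module, choose $\Omega$ to be a free $H$-set. Since $H$ is torsion free, it acts freely on the nonempty finite subsets of $\Omega$. So it permutes the factors freely, and $\cK(P,Q)$ is coinduced from the trivial subgroup. Shapiro's lemma completes the proof.
\end{proof}

\begin{prop}\label{split}
There is an $H$-invariant element $\rho\in\cS(M_1,M_1)$ which induces the identity of $M_1$.
\end{prop}
\begin{proof}
Call a lattice $Q$ {\em good} if $1_Q$ is induced by an invariant element $\rho_Q\in\cS(Q,Q)$. The trivial module $\Z$ is good. Let
$$0\to Q'\xrightarrow{\,i\,}P\xrightarrow{\,p\,}Q\to0$$
be exact, with $P$ a free $\Z H$-module and $Q$ good. We show that $Q'$ is good.

Consider the set of all $\xi\in\cS(P,P)$ which induce $1_P$ and satisfy $p_*\xi=p^*\rho_Q$. It is nonempty. Indeed, for any $\xi_0$ inducing $1_P$ the difference $p_*\xi_0-p^*\rho_Q$ lies in $\cK(P,Q)$, and $\cK(P,P)\to\cK(P,Q)$ is onto. The set is therefore an $H$-invariant coset of $\cK(P,Q')$. By Lemma~\ref{coind} it contains an invariant element $\xi$.

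Now $p_*i^*\xi=(pi)^*\rho_Q=0$. Hence $i^*\xi=i_*\rho_{Q'}$ for a unique $\rho_{Q'}\in\cS(Q',Q')$. This element is invariant and induces $1_{Q'}$.

It remains to apply this to the sequences $0\to\partial C_1\to C_0\to\Z\to0$ and $0\to M_1\to C_1\to\partial C_1\to0$.
\end{proof}

\subsection{Construction of a self-map}

\begin{proof}[Proof of Theorem~\ref{A}]
We may assume that $\phi$ is onto, so that $T=\wt{BG}$ is connected. Put $D_*=C_*(T)$ and $Y=E^3$. Let $f:D_*\to C_*(E^1)$ be as in Theorem~\ref{chain}. It induces $f_*:H_1(T)\to M_1$. We deform the projection $T\times Y\to Y$, cell by cell, into a map as in Proposition~\ref{fix}.

{\em Step 1. A cocycle.} For every vertex $v$ of $E^1$ choose a retraction of abelian groups $p_v:C_3\to M_3$, in such a way that $p_{hv}=hp_vh^{-1}$. Extend $v\mapsto p_v$ linearly to $C_0$. For an edge $e$, the homomorphism $p_{\partial e}$ vanishes on $M_3$. Since $\partial C_3=M_2$ is a direct summand of $C_2$, we can write
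\begin{equation}\label{pq}
p_{\partial e}=q_e\circ\partial,\qquad q_e:C_2\to M_3.
\end{equation}
We choose the $q_e$ equivariantly and extend linearly to $C_1$. Define an $H$-homomorphism
$$\alpha:C_2\to\Hom(M_1,M_3),\qquad\alpha(\sigma)(z)=-q_z(\sigma).$$
By (\ref{pq}), $\alpha\circ\partial=0$.

{\em Step 2. Changing the projection over the $2$-cells.} An $H$-map $T\times Y\to Y$ is the same as an $H$-map from $Y$ to $Z=\Map(T,Y)$. The projection corresponds to the inclusion of constants $c:Y\to Z$. Since $Y$ is simply connected, the group
$$\Pi=\pi_2(Z,c(y))=[T,\Omega^2Y]$$
does not depend on $y$ and is an $H$-module. Each element of $\Pi$ induces a homomorphism $H_1(T)\to H_1(\Omega^2Y)=M_3$.

Let $g:T\to K(M_1)$ be the map inducing $f_*$. Its homotopy class commutes with the action of $H$. Identify $Y$ with $S^3(M_3)$, take $\rho$ from Proposition~\ref{split}, and define
$$s:\Hom(M_1,M_3)\to\Pi,\qquad s(\theta)=g^*\theta_*\rho.$$
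The map $s$ is additive because $\rho$ is a suspension, and it is equivariant because $\rho$ is invariant. The class $s(\theta)$ induces $\theta f_*$ on $H_1(T)$.

Thus $s\alpha:C_2\to\Pi$ is an equivariant cocycle. Change $c$ on the $2$-cells of $Y$, keeping it fixed on $E^1$, with difference cochain $s\alpha$. The obstruction to extending over the $3$-cells changes by $\pm\delta(s\alpha)=0$. So the new map extends to an $H$-map $Y\to Z$. We obtain an $H$-map $\psi:T\times Y\to Y$ which agrees with the projection $pr$ on $T\times E^1$.

{\em Step 3. The effect on homology.} Since $\pi_2(Y)=0$, after an equivariant homotopy relative to $T\times E^1$ we may assume that $\psi=pr$ on the $2$-skeleton of $T\times Y$ as well. Then $\psi$ is cellular. On $3$-chains, the difference $\kappa=\psi_\#-pr_\#$ is equivariant and takes values in $M_3$. It vanishes on boundaries, as $Y$ has no $4$-cells. In particular,
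\begin{equation}\label{k1}
\kappa(\partial e\otimes\tau)=\kappa(e\otimes\partial\tau)\qquad(e\in D_1,\ \tau\in C_3).
\end{equation}
For a $1$-cycle $z\in D_1$ and a $2$-cell $\sigma$, the element $\kappa(z\otimes\sigma)$ is the value on $z$ of the difference class $s\alpha(\sigma)$. Here we fix the sign in the identification $H_1(\Omega^2Y)=M_3$ accordingly, replacing $s$ by $-s$ if necessary. So
$$\kappa(z\otimes\sigma)=-q_{f(z)}(\sigma).$$

It follows that $e\otimes\sigma\mapsto\kappa(e\otimes\sigma)+q_{f(e)}(\sigma)$ factors through $\partial D_1\otimes C_2$. The group $\partial D_1$ is a direct summand of $D_0$, and $C_2$ is a free $\Z H$-module. Hence there is an $H$-homomorphism $\lambda:D_0\otimes C_2\to M_3$ with
\begin{equation}\label{k2}
\lambda(\partial e\otimes\sigma)=\kappa(e\otimes\sigma)+q_{f(e)}(\sigma).
\end{equation}
For $x\in D_0$ and $\tau\in C_3$ put
$$\nu_x(\tau)=\kappa(x\otimes\tau)+p_{f(x)}(\tau)-\lambda(x\otimes\partial\tau).$$
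By (\ref{pq}), (\ref{k1}) and (\ref{k2}), $\nu_{\partial e}=0$ for all $e\in D_1$. Since $T$ is connected, $\nu=\nu_x$ is the same for all vertices $x$ of $T$. Consequently $\nu:C_3\to M_3$ is an $H$-homomorphism.

Let $x$ be a vertex and $m\in M_3$. The chain $f(x)$ has augmentation $1$, so $p_{f(x)}(m)=m$. Therefore
$$\psi(x,-)_*(m)=m+\kappa(x\otimes m)=\nu(m).$$

{\em Step 4. Changing the map over the $3$-cells.} Change the map $Y\to Z$ on the $3$-cells by the equivariant cochain
$$C_3\xrightarrow{-\nu}M_3=\pi_3(Y)\xrightarrow{c_*}\pi_3(Z).$$
For the resulting $H$-map $\psi':T\times Y\to Y$, the slice $\psi'(x,-)$ induces $\nu-\nu=0$ on $H_3(Y)$. Since $Y$ is a wedge of $3$-spheres up to homotopy, this slice is null-homotopic. So are all the other slices, because $T$ is connected. By Proposition~\ref{fix}, $\gd(\phi)\le3$.
\end{proof}

\section{Sharpness of the bound}

\subsection{The groups}
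Higman's group
$$H_0=\langle a_i,\ i\in\Z/4\mid a_i^{-1}a_{i+1}a_i=a_{i+1}^2\rangle$$
is infinite and has no proper subgroups of finite index \cite{Hi}. Its presentation complex is aspherical and acyclic \cite{DV}. Thus $H_0$ is torsion free and not free, and $\cd_{\F_2}(H_0)=2$ by \cite{Sw}. Since $H_0$ is geometrically finite, also $\hd_{\F_2}(H_0)=2$ \cite{Bie}.

Throughout this section $H=H_0\times H_0\times H_0$. This group is geometrically finite and acyclic, and it has no proper subgroups of finite index. By the K\"unneth formula, $\hd_{\F_2}(H)=6$.

Write $H=F/R$ with $F$ free of finite rank, and let
$$G_0=[F,F]/[R,R].$$
The projection $G_0\to H$ is onto because $H$ is perfect. By Proposition~\ref{meta} it has $\cd\le1$. Let $P$ be its kernel and let $I\subset\Z H$ be the augmentation ideal. Since $H_2(H)=0$, Hopf's formula gives
$$P=[F,R]/[R,R]=I\cdot(R/[R,R]).$$
Since $H$ is perfect, $I^2=I$. So $P$ is a lattice with zero coinvariants, $P_H=0$.

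\subsection{Alternating forms with zero products}

\begin{lem}\label{two}
Let $\k$ be a field of characteristic zero. Let $V$ be an $H$-invariant set of $\k$-valued alternating $2$-forms on $P$ such that $u\wedge v=0$ for all $u,v\in V$. Then all forms in $V$ are zero.
\end{lem}
\begin{proof}
Suppose not. A nonzero $u\in V$ is decomposable, since $u\wedge u=0$. So it determines a plane in $\Hom(P,\k)$. Any two of these planes meet nontrivially. Hence they either contain a common line or lie in a common $3$-dimensional space. Thus their intersection or their sum is a nonzero finite dimensional $H$-invariant subspace. Finitely generated linear groups are residually finite, so $H$ acts trivially on this subspace. This contradicts $P_H=0$.
\end{proof}

\begin{lem}\label{codim}
Let $W$ be a vector space over a field of characteristic zero. Let $V$ be a vector space of alternating $3$-forms on $W$, with $\dim V\ge2$ and $u\wedge v=0$ for all $u,v\in V$. Then there is a subspace $U\subset W$ of finite codimension on which all forms in $V$ vanish.
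\end{lem}
\begin{proof}
Choose $u\in V$ and vectors with $u(w_1,w_2,w_3)\ne0$. Choose $0\ne v\in V$ with $v(w_1,w_2,w_3)=0$. Let $U_1$ be the common kernel of the linear forms $u(w_i,w_j,-)$ and $v(w_i,w_j,-)$. Evaluating $u\wedge v$ on $w_1,w_2,w_3$ and three vectors of $U_1$, we see that $v$ vanishes on $U_1$.

Let $r$ be the least number for which some contraction $q=v(a_1,\dots,a_r,-)$, with $a_i\in W$, is nonzero on $U_1$. Then $1\le r\le3$. For any $u'\in V$, contract the equation $v\wedge u'=0$ with $a_1,\dots,a_r$ and restrict to $U_1$. By the minimality of $r$ we obtain
$$q\wedge u'=0\quad\text{on }U_1.$$

If $q$ is a scalar, take $U=U_1$. If $q$ is a linear form, take its kernel in $U_1$. If $q$ is a $2$-form of finite rank on $U_1$, take its radical. Finally, suppose that $q$ has infinite rank on $U_1$. Any three vectors of $U_1$ lie in a finite dimensional subspace of $U_1$ on which $q$ has rank at least $8$. There multiplication by $q$ is injective on $3$-forms, by the Lefschetz decomposition of the exterior algebra of a symplectic space. So we can take $U=U_1$.
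\end{proof}

We write $\wh\Z_2\subset\wh\Q_2$ for the $2$-adic integers and the $2$-adic numbers.

\begin{lem}\label{three}
Let $V$ be an $H$-invariant set of $\wh\Z_2$-valued alternating $3$-forms on $P$ such that $u\wedge v=0$ for all $u,v\in V$. Then their reductions mod $2$ span a space of dimension at most one.
\end{lem}
\begin{proof}
This is clear if the $\wh\Q_2$-span of $V$ has dimension at most one. Otherwise let $U\subset P\otimes\wh\Q_2$ be given by Lemma~\ref{codim}. Let $\bar U$ be the image of $U\cap(P\otimes\wh\Z_2)$ in $\bar P=P/2P$. A torsion free $\wh\Z_2$-module of finite rank has finite reduction mod $2$. Hence $\bar U$ has finite codimension, and its annihilator $B\subset\Hom(P,\F_2)$ is finite. The reduced forms vanish on $h\bar U$ for every $h\in H$.

Every nonzero element of $\Hom(P,\F_2)$ has an infinite orbit, since $P_H=0$ and $H$ has no proper subgroups of finite index. Neumann's lemma \cite{Ne} says that if all orbits of an action are infinite, then any finite set can be moved off any other finite set. So we can choose $h_1,\dots,h_4$ successively such that the sum of the spaces $h_iB$ is direct. Then
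$$\bar P=W_0\oplus W_1\oplus\dots\oplus W_4,\qquad h_i\bar U=\bigoplus_{j\ne i}W_j\quad(1\le i\le4).$$
Any three vectors, each taken from one summand, lie in a common $h_i\bar U$. Hence all the reduced forms are zero.
\end{proof}

\subsection{Whitehead's functor}
Let $N=\pi_3(E^2)$ and $\bar N=N/2N$. By \cite{Wh}, $N=\Gamma(M_2)$ is the lattice of symmetric tensors in $M_2\otimes M_2$.

\begin{lem}\label{flat}
The $\F_2H$-module $\bar N$ has no nonzero fixed vectors and is not flat.
\end{lem}
\begin{proof}
Put $W=M_2/2M_2$. There are exact sequences of $\F_2H$-modules
$$0\to\bar N\to W\otimes W\to\Lambda^2W\to0,\qquad 0\to\Lambda^2W\to\bar N\to W\to0.$$
The maps in the second one are $a\wedge b\mapsto a\otimes b+b\otimes a$ and $a\otimes a\mapsto a$. By the first one, $\bar N$ embeds in the free module $C_2\otimes C_2\otimes\F_2$. So it has no nonzero fixed vectors.

The trivial module $\F_2$ has flat dimension $\fd\F_2=6$, and $W$ is its third syzygy. So $\fd W=3$. Tensoring the resolution $C_*$ with $W$ shows that $W\otimes W$ is a third syzygy of $W$, and hence is flat. If $\bar N$ were flat, the first sequence would give $\fd\Lambda^2W\le1$. The second would then give $\fd W\le2$, a contradiction.
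\end{proof}

\subsection{The obstruction}
We use ultrapowers to treat all finite subcomplexes of $BG_0$ at once. Fix a nonprincipal ultrafilter on the natural numbers, and write $\up A$ for the ultrapower of $A$. The ultrapower $\up Y$ of a space means the ultrapower of its singular complex. It is a Kan complex. Maps and homotopies from a finite simplicial set to $\up Y$ are represented by sequences of maps and homotopies to $Y$. In particular, $\pi_j(\up Y)=\up\pi_j(Y)$.

A sequence $\lambda=(\lambda_i)$ of homomorphisms $A\to\Z$ defines a homomorphism $\up A\to\up\Z$, which we call a {\em functional}. If $A$ is free abelian, functionals separate the points of $\up A$. Their reductions mod $2$ separate the points of $\up(A/2A)$.

\begin{prop}\label{obstruction}
Let $X_1\subset X_2\subset\cdots$ be finite connected subcomplexes exhausting a countable complex $BG_0$. Then $\gd(X_i\to BH)\ge3$ for all large $i$.
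\end{prop}
\begin{proof}
Put $Y=E^2$ and $T=\wt{BG_0}=K(P,1)$. If the statement fails, there are $H$-maps $f_i:\wt X_i\to Y$ for all $i$. Every singular simplex of $T$ lies in $\wt X_i$ for all large $i$. So the $f_i$ define an $H$-map
$$f:T\to\up Y.$$
We will deduce that $\bar N$ is flat.

{\em Step 1. The homomorphism $f_*:H_2(T)=\Lambda^2P\to\up M_2$ is zero.} The forms $\lambda f_*$, where $\lambda$ is a functional, make up an $H$-invariant set of $2$-forms with values in the field $\up\Q$. Let $L\subset P$ be a finitely generated subgroup. The composition $K(L)\to T\to\up Y$ is represented by maps $g_i:K(L)\to Y$ of a finite torus. The restriction of $\lambda f_*$ to $L$ is represented by the classes $g_i^*\lambda_i\in H^2(K(L);\Z)$. Since $\dim Y=2$, the product of any two such forms is zero. By Lemma~\ref{two}, $f_*=0$.

{\em Step 2. The homotopy fiber.} All homotopy fibers and connected covers below are formed at a point $y\in Y$, or at its diagonal image in $\up Y$. An element $h\in H$ takes the spaces formed at $y$ to those formed at $hy$. A path in $Y$ identifies these spaces, uniquely up to homotopy since $\pi_1(Y)=0$. Thus their homology groups are $H$-modules, and all natural homomorphisms between them are equivariant.

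Let $Y'$ be the $2$-connected cover of $Y$. Then $\up Y'$ is the $2$-connected cover of $\up Y$, and $H_3(\up Y')=\up N$. Let $f':T'\to\up Y'$ be the homotopy pull-back of $f$. The principal $K(\up M_2,1)$-fibration $T'\to T$ is classified by
$$f_*\in\Hom(\Lambda^2P,\up M_2)=H^2(T;\up M_2).$$
By Step 1 it is trivial. Thus $T'=K(A,1)$, where $A\cong P\oplus\up M_2$ as an abelian group, and $H_j(T')=\Lambda^jA$.

Let $\Phi$ be the homotopy fiber of $f$. It is also the homotopy fiber of $f'$. The Serre exact sequence of $f'$ reads
\begin{equation}\label{serre}
\Lambda^3A\xrightarrow{f'_*}\up N\longrightarrow H_2(\Phi)\longrightarrow\Lambda^2A\longrightarrow0.
\end{equation}
The second arrow is the Hurewicz map of $\pi_2(\Phi)=\up N$.

The map $f'$ commutes with the principal actions of $K(\up M_2,1)$. So for $a,a'\in A$ and $m\in\up M_2$ we have
$$f'_*(a\wedge a'\wedge m)=f'_*(a\wedge a')\cdot m=0,$$
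because $H_2(\up Y')=0$. Hence $f'_*$ factors through an $H$-homomorphism $d:\Lambda^3P\to\up N$.

{\em Step 3. The homomorphism $d$ is zero mod $2$.} By the Mapping Theorem \cite[Theorem 28.6]{FHT}, if a map of simply connected spaces is injective on rational homotopy groups, then the rational category of the source is at most that of the target. So $Y'$ has rational category at most one. In particular, products of classes in $H^3(Y';\Q)$ vanish.

Every torus $K(L)\to T$ lifts to $T'$. Arguing as in Step 1, with $Y'$ in place of $Y$, we get $(\lambda d)\wedge(\mu d)=0$ for all functionals $\lambda,\mu$ on $\up N$. Compose these forms with the ring homomorphism
$$\up\Z\to\varprojlim\up\Z/2^k\,\up\Z=\wh\Z_2.$$
By Lemma~\ref{three}, the image of $d$ in $\up{\bar N}$ has dimension at most one over $\F_2$. Being $H$-invariant, it consists of fixed vectors. But $\bar N$ has no nonzero fixed vectors by Lemma~\ref{flat}. Since $H$ is finitely generated, neither does $\up{\bar N}$. Thus $\im d\subset2\,\up N$.

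{\em Step 4. The module $\bar N$ is flat.} Let $\Phi_0$ be the homotopy fiber of the inclusion $E^1\to Y$. Then $\pi_2(\Phi_0)=N$. The homology of the pair $(Y,E^1)$ is $C_2$, concentrated in degree $2$. So the Serre spectral sequence of the path fibration over this pair gives
$$H_1(\Phi_0)=C_2,\qquad H_2(\Phi_0)=C_2\otimes H_1(\Omega Y)=C_2\otimes M_2.$$
In particular, $H_2(\Phi_0)$ is a free $\Z H$-module.

Since $T$ is connected, there is an $H$-map $E^1\to T$. Since $\up Y$ is simply connected, its composition with $f$ is equivariantly homotopic to $E^1\subset Y\to\up Y$. Such a homotopy gives a map $\Phi_0\to\Phi$. It induces the diagonal embedding $N\to\up N$ on $\pi_2$, and an $H$-homomorphism $j:H_2(\Phi_0)\to H_2(\Phi)$.

The group $A$ is abelian, so the map $\Phi_0\to K(A,1)$ factors through $K(C_2,1)$. Thus the composition $H_2(\Phi_0)\to H_2(\Phi)\to\Lambda^2A$ factors through the natural homomorphism
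$$b:H_2(\Phi_0)\to\Lambda^2C_2,$$
and $b$ kills spherical classes. The $\Z H$-module $\Lambda^2C_2$ is free because $H$ is torsion free. Hence $\Lambda^2C_2\to\Lambda^2A$ lifts to an $H$-homomorphism $\ell:\Lambda^2C_2\to H_2(\Phi)$.

By (\ref{serre}), $j-\ell b$ takes values in $\up N/\im d$. By Step 3 it defines an $H$-homomorphism $H_2(\Phi_0)\otimes\F_2\to\up{\bar N}$. Its composition with the Hurewicz map,
$$\bar N\longrightarrow H_2(\Phi_0)\otimes\F_2\longrightarrow\up{\bar N},$$
is the diagonal embedding.

The diagonal embedding is pure: a finite linear system over $\F_2H$ with constants in $\bar N$ which is solvable in $\up{\bar N}$ is solvable in $\bar N$. Therefore the first arrow is a pure embedding of $\bar N$ in a free $\F_2H$-module. Pure submodules of flat modules are flat. This contradicts Lemma~\ref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For large $i$ the map $X_i\to BH$ is surjective on $\pi_1$ and has $\gd\ge3$. It has $\cd\le1$, since it factors through $BG_0$. Proposition~\ref{KT} gives an epimorphism $\phi:G\to H$ of a geometrically finite group with $\cd(\phi)\le1$ and $\gd(\phi)\ge3$. By Theorem~\ref{A}, $\gd(\phi)=3$. An epimorphism is injective on $H^1$, so $\cd(\phi)=1$.
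\end{proof}

\section{Cohomological dimension two and higher}

Let $n\ge2$ and let $\wh S^n$ be the profinite completion of the sphere. We need two facts about it. The first is a consequence of Miller's theorem \cite{Mi}.

\begin{thm}[Zabrodsky \cite{Za}, McGibbon \cite{McG}]\label{miller}
For an abelian group $A$ and $m\ge2$, the space of based maps $K(A,m)\to\wh S^n$ is weakly contractible.
\end{thm}

\begin{thm}[Sullivan \cite{Su}]\label{phantom}
A map from a CW complex to $\wh S^n$ which is null-homotopic on every finite subcomplex is null-homotopic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{C}]
For $m=n$ take the identity. Let $2\le m<n$. By Hopf's theorem there is a map $g:BH\to S^n$ which is nonzero on $H^n(-;\F_p)$ for some prime $p$. Then the composition $\hat g:BH\to\wh S^n$ is essential.

Attach cells of dimension at least $m+2$ to $BH^{(m)}$ to kill all homotopy groups above dimension $m$. Let $X$ be the resulting complex. The inclusion of $BH^{(m)}$ extends to a map $u:X\to BH$, and $\wt X=K(M_m,m)$.

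By Theorem~\ref{miller}, the inclusion of constants $\wh S^n\to\Map(\wt X,\wh S^n)$ is a weak equivalence. It is $H$-equivariant. Passing to homotopy fixed points, we see that
$$u^*:\Map(BH,\wh S^n)\to\Map(X,\wh S^n)$$
is a weak equivalence. Thus $\hat gu$ is essential. By Theorem~\ref{phantom} it is essential on some finite connected subcomplex $X_0$, and we may assume that $X_0\supset BH^{(m)}$. Let $u_0=u|_{X_0}$. Since $g$ is null-homotopic on $BH^{(n-1)}$, we get $\gd(u_0)=n$.

The complex $X_0$ has no cells of dimension $m+1$, so $\cd(u_0)\le m$. Restriction to $BH^{(m)}$ is injective on $H^m$ for all coefficients, and $m\le\cd(H)$. Hence $\cd(u_0)=m$. Now apply Proposition~\ref{KT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
A nontrivial homomorphism has $\cd(\phi)\ge1$, because epimorphisms are injective on $H^1$. So the conditions are necessary by Theorem~\ref{A} and the inequality $\cd(\phi)\le\gd(\phi)$. The pairs $(0,0)$ and $(1,1)$ are realized by identity maps. In view of Theorems~\ref{B} and~\ref{C}, only $(1,2)$ remains.

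Let $F$ be free of rank two, and let $r$ be a nontrivial element of the second derived subgroup $F''$ which is not a proper power. The one-relator group $G=F/\langle\!\langle r\rangle\!\rangle$ is geometrically finite by Lyndon's theorem \cite{Ly}. Its abelianization $\phi:G\to\Z^2$ factors through $F/F''$. By Proposition~\ref{meta}, $\cd(\phi)=1$.

Suppose that $\gd(\phi)\le1$. Then $\phi$ factors through a free quotient of $G$, necessarily of rank two. This is impossible, since $F$ is Hopfian and $r\ne1$. Thus $\gd(\phi)=2$.
\end{proof}

The last example also shows that the equality $\cat(\phi)=\cd(\phi)$, stated in \cite[Theorem 4.1]{K2} for epimorphisms of one-relator groups, does not always hold.

\begin{cor}
For all $2\le m\le n$ there is a map $f$ of a closed orientable aspherical manifold to the $n$-torus with $\cd(f)=m$ and $\cat(f)=n$.
\end{cor}
\begin{proof}
By Davis' trick, the domain in Theorem~\ref{C} can be replaced by such a manifold without changing $\cd$ or $\gd$ \cite[Corollary 4.3]{DD}.
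\end{proof}

The next corollary answers \cite[Question 6.11]{K1}, on the sequential topological complexity of homomorphisms, in the negative.

\begin{cor}
For every $r\ge2$ there is an epimorphism of geometrically finite groups with $\TC_r(\phi)>\cd(\phi^r)$, where $\phi^r=\phi\times\dots\times\phi$.
\end{cor}
\begin{proof}
Take $\cd(\phi)=2$ and $\gd(\phi)>2r$. Then $\TC_r(\phi)\ge\cat(\phi^{r-1})\ge\cat(\phi)>2r$ by \cite{K1}. On the other hand, $\cd$ is subadditive under products \cite[Lemma 6.1]{DD}, so $\cd(\phi^r)\le2r$.
\end{proof}

The proof of Theorem~\ref{A} uses the absence of torsion only in Lemma~\ref{coind}. We do not know whether $\cd(\phi)=1$ gives a uniform bound on $\gd(\phi)$ for arbitrary $H$.

\end{document}
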